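\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{convention}[lemma]{Convention}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cc}{\mathbf{C}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Mar}{\mathsf{H}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\MString}{\mathrm{MString}}
\newcommand{\BString}{\mathrm{BString}}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\BO}{\mathrm{BO}}
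\newcommand{\BP}{\mathrm{BP}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\BUs}{\mathrm{BU}\langle 6\rangle}
\newcommand{\MUs}{\mathrm{MU}\langle 6\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\cok}{cok}

\title{The Ando-Hopkins-Rezk orientation splits $E(2)$-locally at the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that at the prime $2$ the orientation $\MString\to\tmf$ has a
spectrum-level section after $E(2)$-localization. The main step is an explicit
$K(2)$-local decomposition of $\MString$, analogous to the
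Anderson-Brown-Peterson splitting of $\MSpin$. We also extend the surjectivity
of $\pi_*\MString\to\pi_*\tmf$ to homology theories: for every finite spectrum
$X$, the map $\MString_n(X)\to\tmf_n(X)$ is onto for all large $n$.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to prove two theorems about the Ando-Hopkins-Rezk orientation
$\sigma:\MString\to\tmf$ of \cite{ahr}. Write $L_n$ for $E(n)$-localization.

\begin{theorem}\label{split}
At the prime $2$, the map $L_2\sigma:L_2\MString\to L_2\tmf$ has a section.
\end{theorem}

\begin{theorem}\label{surj}
For every finite spectrum $X$, the cokernel of $\MString_*(X)\to\tmf_*(X)$,
summed over all degrees, is a finite group. Consequently
$\MString_*(X)[\Delta^{-24}]\to\TMF_*(X)$ is onto for every spectrum $X$ and
every lift of $\Delta^{24}$ to $\pi_{576}\MString$.
\end{theorem}

Theorem \ref{surj} is integral. Both statements are sharp in one respect:
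Theorem \ref{split} fails at every odd prime, and the cokernel in Theorem
\ref{surj} can be nonzero (Proposition \ref{odd-fails}).

Devalapurkar \cite{dev} proved that $\sigma$ is onto on homotopy groups, as
Hopkins and Mahowald had claimed. A folklore conjecture predicts more: that
$\sigma$ has a $2$-local section, as the Atiyah-Bott-Shapiro orientation does
\cite{abp}. This is deduced in \cite{dev-thom} from several other conjectures.
The $K(1)$-local structure of both spectra is known \cite{hopkins-k1,
laures-split, laures-k1}. At height $2$, Laures and Schuster \cite{ls} split
$\MString$ after smashing with Ravenel's spectrum $T(2)$. Tokic \cite{tokic}
produced a $K(2)$-local section of $\sigma$ after smashing with a Galois
extension of the sphere of degree $96$, and raised the problems of removing this
extension and of decomposing $L_{K(2)}\MString$ itself. The next theorem solves
both.

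Let $G=\mathrm{GL}_2(\FF_3)$, and let $\Gamma_1\subset\Gamma_0\subset G$ be the
stabilizers of a nonzero vector and of the line through it. Let $\rho$ be the
real regular representation of $\Gamma_0/\Gamma_1=C_2$. For a function $\phi$
from the four-element set $G/\Gamma_0$ to the set of partitions (the empty one
included), let $G_\phi\subset G$ be its stabilizer. This group acts on
$V_\phi=\bigoplus_{g\Gamma_0}g\otimes\rho^{\oplus 8|\phi(g\Gamma_0)|}$.

\begin{theorem}\label{abp2}
At the prime $2$, there is a $K(2)$-equivalence
$$\nu:\MString\to\cN=\bigvee_{[\phi]}\bigl(\TMF(3)\wedge S^{V_\phi}\bigr)^{hG_\phi},$$
where $\phi$ runs over representatives of the $G$-orbits. The summand for the
everywhere empty $\phi$ is $\TMF$, and that component of $\nu$ is $\sigma$.
\end{theorem}

If $\phi$ has just one nonempty value, a partition of $m$, then its summand is
$\Sigma^{16m}\TMF_0(3)$ by \cite{hm}. The case $m=1$ is the summand anticipated
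in \cite[Section 7]{mr}.

As in \cite{abp}, we use products of Pontryagin classes with the first few
omitted, and compare the two sides by Margolis homology. The classes, recalled
in Section \ref{classes}, come from work of Laures \cite{laures-char} and
Laures-Olbermann \cite{lo}. In Section \ref{complex} we show that they split
$\MString\wedge DA_1$ at heights at most $2$. In Section \ref{k2} we find linear
combinations of them which $G$ permutes, and apply the norm of \cite{hhr} to
prove Theorem \ref{abp2}. The resulting section singles out the bordism classes
whose Pontryagin numbers involving $p_4,p_5,\dots$ vanish. This description
makes sense at lower heights, which lets us glue in Section \ref{glue}. Theorem
\ref{surj} is proved in Section \ref{finite}, and Section \ref{apps} contains
two complements.

The conjecture for the connective spectra is not proved here. Theorem
\ref{surj} uses the main result of \cite{dev} as input, and gives no bound on
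the exceptional degrees. Theorems \ref{split} and \ref{abp2} do not use
\cite{dev}.

\section{Defining the classes $q_j$}\label{classes}

\begin{convention}
We write $M=\MString$. Through Section \ref{glue}, everything is localized at
$2$, and $\H_*$ is mod $2$ homology. Let $\alpha(m)$ be the number of ones in
the binary expansion of $m$, and put
$\cG=\{m:\alpha(m-1)\geq2\}=\{4,6,7,8,10,\dots\}$.
\end{convention}

Let $R=\tmf_1(3)$, so that $R_*=\Z_{(2)}[a_1,a_3]$, and let $I=(2,a_1,a_3)$. We
use the following from \cite{ln, mathew}. There is a finite complex $D=DA_1$
with even cells and a unital map $D\to R$ inducing $\tmf\wedge D\simeq R$.
Inside the dual Steenrod algebra,
$$\H_*\tmf=\FF_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\dots],\qquad
\H_*R=\FF_2[\zeta_1^2,\zeta_2^2,\zeta_3^2,\zeta_4,\dots].$$

We also use Stong's calculations \cite{stong} (see also \cite{giambalvo}). The
ring $\H^*\BString$ is polynomial on the $w_i$ with $\alpha(i-1)\geq3$. The ring
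$\H^*\BUs$ is even, and the image of $\H^*\BU$ in it is
$$C=\FF_2[c_m:m\in\cG].$$
Classes on $\BString$ are restricted to $\BUs$ along realification.

The formal group of $R$ is that of the curve $y^2+a_1xy+a_3y=x^3$. Orient $R$ by
$z=-x/y$, let $\ol z$ be the formal inverse of $z$, and put $t=1/x$. Then
$$z\ol z=-t,\qquad z+\ol z=-a_1t-a_3t^2,\qquad t\equiv z^2\bmod I.$$

\begin{construction}
If $V$ is the real bundle underlying a sum of complex line bundles with Euler
classes $z_i$, and $t_i=t(z_i)$, then
$$\textstyle\sum_k c_k(V\otimes\cc)\lambda^k=
\prod_i\bigl(1-(a_1t_i+a_3t_i^2)\lambda-t_i\lambda^2\bigr).$$
Thus $(-1)^jc_{2j}(V\otimes\cc)$ is the elementary symmetric function $e_j(t_i)$
plus terms of higher degree in the $t_i$. Inverting, $e_j(t_i)$ is a power
series over $R_*$ in the even Chern classes of $V\otimes\cc$. This series
defines the Pontryagin class $p_j\in R^{4j}(\BO)$; compare \cite{laures-char}.

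If $V$ is the universal string bundle, then $V\otimes\cc$ has one Thom class
from $\sigma$ and another from $z$. Let $u\in R^0(\BString)$ be the first
divided by the second; this is the difference class of \cite{lo}. Define
$$q_j=u\,p_j\in R^{4j}(\BString).$$
The letter $J$ always denotes a possibly empty partition with all parts at least
$4$, and $q_J$ denotes the corresponding monomial.
\end{construction}

On $\BUs$ the total class $\sum p_j\lambda^j$ is multiplicative, and modulo $I$
we have $u\equiv1$ and $p_j\equiv q_j\equiv c_j^2$.

\begin{lemma}\label{prim}
For each $k\in\cG$ there is a primitive $y_k\in R_{2k}\BUs$ such that $\langle
c_k,y_k\rangle$ is odd and, modulo $I^2$,
$$\langle q_j,y_k\rangle=\langle p_j,y_k\rangle\equiv
\begin{cases}2&k=2j,\\ a_1&k=2j+1,\\ a_3&k=2j+3,\\ 0&\text{otherwise.}\end{cases}$$
\end{lemma}
\begin{proof}
Since $k-1$ is not a power of $2$, we can write $k-1=a+b$ with $a,b>0$ and
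$\binom{k-1}{a}$ odd. As in \cite{ahs}, the bundle $(L_1-1)(L_2-1)(L_3-1)$ gives
a map $\cc P^\infty\wedge\cc P^\infty\wedge\cc P^1\to\BUs$. Let $y_k$ be the
image of the class dual to $z_1^az_2^bz_3$. The source is a suspension, so $y_k$
is primitive. Hence $\langle q_j,y_k\rangle=\langle p_j,y_k\rangle$, and we may
replace $\sum p_j\lambda^j$ by its logarithm $\sum_i\log(1+\lambda t_i)$.

Extracting the coefficient of $z_3$ applies the invariant derivation
$f\mapsto f'$. So $\pm\langle p_j,y_k\rangle$ is the coefficient of $z_1^az_2^b$
in $t^{j-1}t'$, evaluated at the formal sum of $z_1$ and $z_2$. We have
$$t'=-(2y+a_1x+a_3)/x^2=2t/z-a_1t-a_3t^2,$$
and the formal group law is additive modulo $I$. Modulo $I^2$ the series in
question is therefore $2w^{2j-1}-a_1w^{2j}-a_3w^{2j+2}$, with $w=z_1+z_2$. This
gives the formula. The same calculation with $\log(1+\lambda z)$ gives $\langle
c_k,y_k\rangle=\pm\binom{k-1}{a}$.
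\end{proof}

\begin{remark}\label{subst}
We will twice change variables. Give $q_j$ weight $j$, so that the continuous
dual of $\Lambda[[q_4,q_5,\dots]]$ is $\bigoplus_J\Lambda$. Let $g_4,g_5,\dots$
be power series without constant term whose lowest weights tend to infinity.
Suppose their linear parts form a block triangular matrix with finite invertible
diagonal blocks, the other entries involving only later variables. Then
substitution induces an automorphism of $\bigoplus_J\Lambda$, as one sees by
filtering first by the length of $J$ and then by blocks. Evaluation on all the
monomials $g_J$ differs from evaluation on all the $q_J$ by this automorphism.
\end{remark}

\section{The splitting after smashing with $DA_1$}\label{complex}

Let $\Theta:M\wedge D\to M\wedge R\simeq R\wedge\BString_+$ be given by the Thom
isomorphism for $\sigma$. This section proves:

\begin{theorem}\label{D-split}
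The composite
$$M\wedge D\xrightarrow{\Theta}R\wedge\BString_+\xrightarrow{(q_J)}
\bigvee_J\Sigma^{4|J|}R$$
is a $K(n)$-equivalence for $n=0,1,2$.
\end{theorem}

The $q_J$ are linearly dependent in mod $2$ cohomology, so we will have to
divide certain polynomials in them by $v_n$.

\begin{convention}
Fix $n\in\{0,1,2\}$, and put $d=2^n-1$ and $v=v_n$. Here $k(0)=\H\Z_{(2)}$ and
$v_0=2$. Let $\Mar(X)$ be the homology of $\H_*X$ with respect to the Milnor
primitive $Q_n$. Set
$$\cT=\{2^i(2^r+2^n)-d:\ i\geq0,\ r\geq2\},\qquad \cT'=\{2j+d:j\in\cT\}.$$
Then $\cT$ is the disjoint union of $\cT'$ and $\{2^r+1:r\geq2\}$. For $j\geq4$,
put $n_j=4j+2d$ if $j\in\cT$, and $n_j=4j$ otherwise.
\end{convention}

\subsection{Margolis homology}

\begin{lemma}\label{margolis}
The group $\Mar(\BString)$ is even, and $\H_*\BUs\to\Mar(\BString)$ is onto. The
Poincar\'e series of $\Mar(M\wedge D)$ is that of $\Mar(R)$ multiplied by
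$\prod_{j\geq4}(1-\tau^{n_j})^{-1}$.
\end{lemma}
\begin{proof}
Filter $\H^*\BString$ by powers of the augmentation ideal. Modulo decomposables,
$Q_n$ sends $w_{2m}$ to $w_{2(m+d)+1}$ and kills the odd generators. The even
generators are the $w_{2m}$ with $m\in\cG$. The class $w_{2(m+d)+1}$ is a
generator exactly when $\alpha(m+d)\geq3$, and this forces $m\in\cG$. So every
odd generator is hit. With $\cL=\{m\in\cG:\alpha(m+d)\leq2\}$, the homology of
the associated graded is
$$\FF_2[w_{2m}^2:m\in\cG\setminus\cL]\otimes\FF_2[w_{2m}:m\in\cL].$$
This is even, so the spectral sequence collapses. Cycles representing the
generators restrict on $\BUs$ to $c_m^2$, respectively to $c_m$ plus
decomposables. These are algebraically independent in $C$. Dualizing gives the
first assertion.

Listing the integers with at most two binary digits gives $\cL=\cT'\sqcup\cE$,
where
$$\cE=\begin{cases}
\{2^i,\ 3\cdot2^{i-1}:i\geq2\}&n=0,\\
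\{2^i,\ 2^{i+1}-1:i\geq2\}&n=1,\\
\{2^i-2,\ 2^i-1:i\geq3\}&n=2.\end{cases}$$
On the other hand, $Q_n\zeta_i=\zeta_{i-n-1}^{2^{n+1}}$ gives
$$\Mar(\tmf)=\FF_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4^2,\dots]/
(\zeta_i^{2^{n+1}}:i\geq3-n),$$
whose Poincar\'e series is $\prod_{m\in\cE}(1+\tau^{2m})$ in each case. The
series of $\Mar(\BString)$ divided by this one is
$\prod_{j\geq4}(1-\tau^{n_j})^{-1}$. Finally, $Q_n$ kills the Thom class because
$\BString$ is $7$-connected, and smashing with $D$ tensors $\Mar$ with $\H_*D$.
\end{proof}

Let $X$ be connective of finite type with $\Mar(X)$ even, and let $\ell(X)$ be
$k(n)_*X$ modulo $v$-power torsion. The Bockstein spectral sequence collapses
after its first differential. So $\ell(X)$ is free over $k(n)_*$, with
$$\ell(X)/v=\Mar(X),\qquad \ell(X)[1/v]=K(n)_*X,$$
and $\ell$ satisfies the K\"unneth formula on such spectra. The noncommutativity
of $K(n)$ at $2$ is measured by an operation of odd degree, so it does not
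affect these groups.

Put $A=\ell(R)$ and $\ol A=A/v$. The Hurewicz map sends $I$ into $vA$. It sends
the first $n$ terms of the sequence $2,a_1,a_3$ to zero for degree reasons. It
sends the next term to $v$, because the formal group over $A[1/v]$ has height
$n$.

Let $\cH=\ell(R\wedge\BString_+)$ and $\cD=\Hom_A(\cH,A)$. Classes in
$R^*\BString$ define elements of the ring $\cD$. By Lemma \ref{margolis}, the
map of Hopf algebras $A\otimes_{R_*}R_*\BUs\to\cH$ is onto. Thus each $f\in\cD$
has a reduction
$$\ol f\in\Hom_{R_*}(R_*\BUs,\ol A)=\ol A\hot\H^*\BUs,$$
and $\ol f=0$ if and only if $f\in v\cD$.

In fact $\ol f$ lies in $\ol A\hot C$. To see this, suppose that $\xi\in
R_*\BUs$ maps to zero in $\H_*\BU$. Its image in $R_*\BU$ lies in $I\cdot
R_*\BU$, so its Hurewicz image in $\H_*(R\wedge\BO_+)$ vanishes. That group
contains $\H_*(R\wedge\BString_+)$, so $\xi$ maps into $v\cH$.

\subsection{Dividing by $v$}

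Let $\partial_k$ be the derivation of $\cD$ dual to multiplication by $y_k$. Let
$\mathfrak{s}\subset C$ be the ideal generated by the $c_m^2$, and let
$\mathfrak{J}\subset\cD$ be the ideal of those $f$ with $\ol f\in\ol
A\hot\mathfrak{s}$. Put
$$\cK=\{4,6\}\cup\{2^b-1:b\geq3\}.$$
Call $m$ \emph{interior} if $2^b<m\leq2^{b+1}-3$ for some $b\geq2$. If $m$ is
interior, so are $2m$, $2m+1$ and $2m+3$. Every element of $\cT$ is interior,
and no element of $\cK$ is.

\begin{prop}\label{divide}
There are elements $g_j\in\cD$ of cohomological degree $n_j$, for $j\geq4$, with
$g_j=q_j$ for $j\notin\cT$, such that:
\begin{enumerate}
\item the $g_j$ are power series in $q_4,q_5,\dots$ over $A[1/v]$ satisfying the
hypotheses of Remark \ref{subst};
\item for $j\in\cT$, the linear part of $\ol g_j$ is $c_{2j+d}$ plus an $\ol
A$-linear combination of the $c_m$ with $m>2j+d$ interior;
\item for $j\in\cT$ and $k\in\cK$, we have $\partial_kg_j\in\mathfrak{J}$.
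\end{enumerate}
\end{prop}
\begin{proof}
We induct on $j\in\cT$. Write $c^\mu$ for a monomial in the generators of $C$,
and $q^\mu$ for the same monomial in the $q_m$.

If $j=2^r+1$, then $c_j$ is a sum $\sum c^\mu$ of decomposable monomials in $C$,
and we put $h_j=q_j-\sum q^\mu$. If $j=2i+d$ with $i\in\cT$, write $\ol
g_i=\sum\gamma_\mu c^\mu$. Lift the $\gamma_\mu$ to $A$, lifting $0$ and $1$ to
themselves, and put
$$h_j=\textstyle\sum\gamma_\mu^2q^\mu-g_i^2.$$
Since $\ol q_m=c_m^2$, we have $\ol h_j=0$ in both cases. Define $g_j=h_j/v$.
Using (2) for $g_i$,
\begin{equation}\label{h}
h_j=q_j+\sum_{m>j\text{ interior}}\lambda_mq_m+
\sum_{\mu\text{ decomposable}}\lambda_\mu q^\mu-g_i^2,
\end{equation}
with coefficients in $A$; the last term is absent in the first case.

The linear parts are therefore triangular with invertible diagonal. If
$j=2^e(2^r+2^n)-d$, then every monomial in $g_j$ has weight at least
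$2^e(2^r+1)$. This proves (1).

The coefficient of $c_k$ in $\ol g_j$ is the reduction of $\langle
h_j,y_k\rangle/v$. Only the linear terms of \eqref{h} contribute, since $y_k$ is
primitive. By Lemma \ref{prim}, the coefficient vanishes unless $k$ is $2m$,
$2m+1$ or $2m+3$ for an interior $m$. It vanishes for $k<2j+d$ by degree. For
$k=2j+d$, the term $q_j$ contributes $1$, and the others contribute nothing
because the $\lambda_m$ have positive degree. This proves (2).

Multiplicativity of the total Pontryagin class gives
$\partial_kp_m=\sum_{l=1}^mp_{m-l}\langle p_l,y_k\rangle$. Here $\langle
p_l,y_k\rangle\in vA$, and $p_l\in\mathfrak{J}$ for $l>0$. Also $\partial_ku\in
v\cD$, since $\ol u=1$. Hence
$$\partial_kq_m\in\langle q_m,y_k\rangle+v\mathfrak{J}\subset v\cD.$$
Now let $k\in\cK$. If $m$ is interior, then $\langle q_m,y_k\rangle\in v^2A$, so
$\partial_kq_m\in v\mathfrak{J}$. If $\mu$ is decomposable, then
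$\partial_kq^\mu\in v\mathfrak{J}$ by the Leibniz rule. Finally
$\partial_k(g_i^2)=2g_i\partial_kg_i\in v\mathfrak{J}$ by induction. Thus
$\partial_kh_j\in v\mathfrak{J}$, which proves (3).
\end{proof}

\subsection{Surjectivity modulo $v$}

The dual $C_*$ of $C$ is the image of $\H_*\BUs$ in $\H_*\BU$. Let $Z\subset
C_*$ be a sub-Hopf algebra closed under the dual Steenrod operations. The Thom
isomorphism makes $Z$ a subcomodule of $\H_*\MU$, with coaction
$\xi\mapsto\sum a\otimes\xi'$ and coefficients $a$ in
$P_*=\FF_2[\zeta_1^2,\zeta_2^2,\dots]$. Both $P_*$ and $\H_*D$ map to $\ol A$.
For $f\in\ol A\hot Z^\vee$, define
$$f^\sharp:Z\otimes\H_*D\to\ol A,\qquad
f^\sharp(\xi\otimes\delta)=\textstyle\sum\delta\,a\,f(\xi').$$
For $f\in\cD$ and $Z=C_*$, the map $\ol f{}^\sharp$ computes $f\circ\Theta_*$
modulo $v$ on the image of $\H_*(\MUs\wedge D)$ in $\Mar(M\wedge D)$. Call a
family $(f_i)$ of homogeneous elements, finitely many in each degree,
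\emph{full on $Z$} if $(f_i^\sharp):Z\otimes\H_*D\to\bigoplus_i\ol A$ is onto.

\begin{lemma}\label{full}
Let $Z'\subset Z$ be two such sub-Hopf algebras, and let $\Omega\subset Z^\vee$
be the dual of $Z/\!\!/Z'$. Suppose that the restriction of $(f_i)$ is full on
$Z'$. Let $e_l\in\ol A\hot\Omega$ be homogeneous elements whose images
$e_l^0\in\Omega$ under the augmentation of $\ol A$ are linearly independent.
Then $(f_ie_l)$ is full on $Z$.
\end{lemma}
\begin{proof}
Let $Z_s\subset Z$ be the annihilator of the ideal generated by $\Omega^{>s}$.
By the Milnor-Moore theorem, $Z^\vee$ is free over $\Omega$. With the Cartan
formula, this shows that $Z_s$ is a subcomodule and that $Z_s/Z_{s-1}\cong
Z'\otimes(\Omega^s)^\vee$, with trivial coaction on the second factor.

If $e_l$ has degree $s$, then $e_l-e_l^0\in\ol A\hot\Omega^{>s}$. So
$(f_ie_l)^\sharp$ vanishes on $Z_{s-1}$ and induces $f_i^\sharp\otimes e_l^0$ on
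$Z_s/Z_{s-1}$. If we filter the target by the degree of $e_l$, our map is onto
on associated graded groups.
\end{proof}

\begin{prop}\label{g-full}
The monomials $\ol g_J$ are full on $C_*$.
\end{prop}
\begin{proof}
Let $s_k$ be the nonzero primitive in $\H_{2k}\BU$. Then $s_k^2=s_{2k}$, and
$y_k$ reduces to $s_k$. Consider
$$S=\FF_2[s_k:k\in\cK]=\FF_2[s_1^4,s_3^2,s_7,s_{15},\dots]
\ \subset\ \Pi=(C/\mathfrak{s})^\vee\ \subset\ C_*.$$
The dual of $\mathrm{Sq}^{2i}$ sends $s_m$ to $\binom{m-i-1}{i}s_{m-i}$. For
$m=2^b-1$, this coefficient is odd only if $i+1$ is a power of $2$. On $s_4$ and
$s_6$, the only nonzero operation of positive degree sends $s_6$ to $s_4$. So
$S$ is closed under these operations, as is $\Pi$.

The family $\{1\}$ is full on $S$. Indeed, the surjection $\H_*\MU\to P_*$ sends
the indecomposables $s_{2^b-1}$ to polynomial generators, so it is injective on
$S$. The Thom class of $\MUs$ factors through $\tmf$, so the image of $S$ lies
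in $P_*\cap\H_*\tmf$, and it is all of this ring by a dimension count. This ring
surjects onto $\Mar(\tmf)$, and $\Mar(\tmf)\otimes\H_*D=\ol A$.

Apply Lemma \ref{full} to $S\subset\Pi$. Here $\Omega$ is the common kernel of
the $\partial_k$, $k\in\cK$, in the exterior algebra $C/\mathfrak{s}$. Take the
$e_l$ to be the squarefree monomials in the $\ol g_j$ with $j\in\cT$. They lie
in $\ol A\hot\Omega$ by Proposition \ref{divide}(3), and the $e_l^0$ are
independent by Proposition \ref{divide}(2). So these monomials are full on
$\Pi$.

Now apply the lemma to $\Pi\subset C_*$, where $\Omega=\FF_2[c_m^2:m\in\cG]$.
Take the $e_l$ to be the monomials in the $\ol g_j$ for $j\notin\cT$ and the
$\ol g_j^{\,2}$ for $j\in\cT$. By Proposition \ref{divide}(2), the augmentations
of these variables are polynomial generators of $\Omega$. The resulting full
family consists of all the $\ol g_J$.
\end{proof}

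\begin{proof}[Proof of Theorem \ref{D-split}]
Consider $(g_J)\circ\Theta_*:\ell(M\wedge D)\to\bigoplus_JA$, where the $J$th
summand is shifted by the degree of $g_J$. Modulo $v$, it is onto by Proposition
\ref{g-full}, and hence bijective by Lemma \ref{margolis}. Both sides are free
of finite type over $k(n)_*$, so the map is bijective. After inverting $v$,
Remark \ref{subst} lets us replace the $g_J$ by the $q_J$.
\end{proof}

\section{The splitting after $K(2)$-localization}\label{k2}

We now prove Theorem \ref{abp2}. All equivariant spectra are Borel, and $G$ acts
trivially on $\BString$. Let $T=\TMF(3)$. The map $\TMF\to T$ is a faithful
$G$-Galois extension \cite[Theorem 7.6]{mm}. Thus $(-)^{hG}$ is an equivalence
from $T$-modules with semilinear action to $\TMF$-modules, with inverse
$T\wedge_{\TMF}-$. The group $\Gamma_0$ acts on $R$ through $C_2$, and the maps
$\tmf\to R\to T$ are $\Gamma_0$-equivariant.

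\subsection{A permutation basis}

The cosets $g\Gamma_0$ correspond to the four subgroups of order $3$ of the
elliptic curve over $T_*$. Let $x_g\in T_4$ be the $x$-coordinate of the nonzero
points of the subgroup for $g\Gamma_0$. Then $x_1=0$, and the differences of the
four $x_g$ are units. The function $x$ is determined by its pole at the origin
and by its vanishing on the chosen subgroup, so $g(x)=x-x_g$.

Accordingly, let $G$ act semilinearly on $T_*[\lambda]$ by
$g(\lambda)=\lambda-x_g$. The monic $3$-division polynomial
$$\psi=\prod_{g\Gamma_0}(\lambda-x_g)=
\lambda^4+\tfrac13a_1^2\lambda^3+a_1a_3\lambda^2+a_3^2\lambda$$
is invariant. Put $\Phi=u\sum_{j\geq0}p_j(-\lambda)^j$. Pairing $\Phi$ with any
homology class gives a polynomial in $\lambda$.

\begin{lemma}\label{invariant}
The restriction of $\Phi$ to $\BUs$ is $G$-invariant.
\end{lemma}
\begin{proof}
We have $\Phi=u\prod_i(1-\lambda t_i)$ and $g(t)=t/(1-x_gt)$. The Euler class of
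$L\oplus\ol L$ is $-t$, so $g$ multiplies the complex Thom class of
$V\otimes\cc$ by $\prod_i(1-x_gt_i)^{-1}$. It fixes the Thom class which comes
from $\tmf$. Hence $g(u)=u\prod_i(1-x_gt_i)$. On the other hand, $g(1-\lambda
t)=(1-\lambda t)/(1-x_gt)$.
\end{proof}

Expand $\Phi=\sum_{k\geq0}r_k(\lambda)\psi^k$ with $\deg r_k\leq3$. Since
$\lambda^i\psi^k$ is monic of degree $4k+i$, the coefficient of $\lambda^i$ in
$r_k$ is $\pm q_{4k+i}$ plus an $R_*$-linear series in the later $q_j$. Define
$$\theta_k=r_k(0)\in R^{16k}(\BString),\qquad k\geq1.$$

\begin{corollary}\label{perm}
On $\BUs$, the classes $g(\theta_k)$, for $k\geq1$ and $g\Gamma_0\in
G/\Gamma_0$, are obtained from $q_4,q_5,\dots$ by a linear substitution over
$T_*$ of the kind in Remark \ref{subst}.
\end{corollary}
\begin{proof}
By Lemma \ref{invariant} and the uniqueness of the expansion, each
$r_k(\lambda)$ is invariant. Evaluating at $\lambda=x_g$ gives
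$g(\theta_k)=r_k(x_g)$. The Vandermonde matrix of the $x_g$ is invertible.
\end{proof}

\subsection{Taking norms}

\begin{lemma}\label{real}
The class $\theta_k$ lifts to a $C_2$-equivariant map $\BString_+\to R\wedge
S^{8k\rho}$.
\end{lemma}
\begin{proof}
Periodic versions of such lifts appear in \cite{lo}. By \cite{hm}, $R$ is Real
orientable and every element of $\pi_{2m}R$ lifts to degree $m\rho$. So $z$
lifts to a Real orientation, and every class in $R^{2m}(\BU)$ lifts to degree
$m\rho$, where $C_2$ acts on $\BU$ by conjugation. Pulling back along
$\BString\to\BO\to\BU$ lifts $u^{-1}\theta_k$.

It remains to lift $u$. The Real bundle $V\otimes\cc$ is $V\otimes\rho$. As a
virtual bundle of rank zero on $\BString\times BC_2$ it has a string structure,
because $\mathrm{ko}\langle8\rangle$ is a $\mathrm{ko}$-module. So $\sigma$
gives it an equivariant Thom class. Dividing by the Real Thom class lifts $u$.
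\end{proof}

\begin{construction}
Let $W=\bigvee_\mu S^{8|\mu|\rho}$, where $\mu$ runs over all partitions. Since
$R$ is connective, $R\wedge W$ is also the product of its summands. The
monomials in the $\theta_k$ therefore define a $\Gamma_0$-equivariant map
$\BString_+\to R\wedge W$. Let $\Nm$ be the smash product indexed by
$G/\Gamma_0$, as in \cite{hhr}. The diagonal of $\BString$ and the
$\mathbf{E}_\infty$-multiplication of $T$ give a $G$-equivariant map
$$\BString_+\to\Nm(\BString_+)\to\Nm(R)\wedge\Nm(W)\to T\wedge\Nm(W).$$
We have $\Nm(W)=\bigvee_\phi S^{V_\phi}$, so $(T\wedge\Nm(W))^{hG}=\cN$. Taking
fixed points and extending linearly gives $\kappa:\TMF\wedge\BString_+\to\cN$.
Let $\nu$ be the composite of $\kappa$ with $M\to\TMF\wedge
M\simeq\TMF\wedge\BString_+$. Its component for the empty $\phi$ is $\sigma$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{abp2}]
It suffices to treat $\nu\wedge D$. The map $R\to\TMF_1(3)=\TMF\wedge D$ is a
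$K(2)$-equivalence, so on $K(2)$-homology $\nu\wedge D$ is $\Theta_*$ followed
by
$$(\kappa\wedge D)_*:K(2)_*(R\wedge\BString_+)\to K(2)_*(\cN\wedge D).$$
After base change along the faithfully flat map $\pi_*\TMF_1(3)\to T_*$, this
becomes evaluation on all monomials in the $g(\theta_k)$. By Lemma
\ref{margolis} it can be computed on $\BUs$. Corollary \ref{perm} shows that it
differs from evaluation on the $q_J$ by an isomorphism of the targets.

By Theorem \ref{D-split}, evaluation on the $q_J$ is onto, and $\Theta_*$ is an
isomorphism onto a complement of its kernel. By faithful flatness,
$(\kappa\wedge D)_*$ is onto with the same kernel. So $(\nu\wedge D)_*$ is
bijective.
\end{proof}

\section{Proof of Theorem \ref{split}}\label{glue}

Let $\iota:\tmf\to\TMF\to\cN$ be the map to the first summand. We construct
rational and $K(1)$-local lifts of $\iota$ along $\nu$, and glue them. Write
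$L=L_{K(1)}$ and $K=\mathrm{KU}_{(2)}$, and put $K^\vee_*X=\pi_*L(K\wedge X)$.

The group $K_0M$ is torsion-free, because $K(1)_*M$ is even. The groups
$K_*\tmf$ are even and torsion-free, as $\MU_*\tmf$ is \cite{mathew}. So are the
groups $K_*\cN$, since they embed in a sum of even shifts of $K_*T$.

\begin{lemma}\label{rational}
There is a section $f_0:\tmf_\QQ\to M_\QQ$ of $\sigma_\QQ$ which satisfies
$\nu_\QQ f_0=\iota_\QQ$ and carries $K_0\tmf$ into $K_0M$.
\end{lemma}
\begin{proof}
Let $M'$ be the Thom spectrum of $\BString(7)\to\BString$. Since
$\H^*(\BString(7);\QQ)$ is polynomial on Pontryagin classes of degrees $8$ and
$12$, the map $M'\to M$ is rationally injective, and $M'$ has the same rational
Betti numbers as $\tmf$. For $j\geq4$, the class $q_j$ vanishes rationally on
$\BString(7)$, because the maximal torus of $\mathrm{SO}(7)$ has rank $3$.
Theorem \ref{D-split} now shows that $M'\to\tmf$ is rationally injective, and so
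it is a rational equivalence.

Let $f_0$ be its inverse followed by $M'_\QQ\to M_\QQ$. The $\theta_k$ also
vanish rationally on $\BString(7)$, so $\nu_\QQ f_0=\iota_\QQ$. Moreover,
$f_0\wedge D$ is the rational inclusion of the summand $J=\emptyset$ in Theorem
\ref{D-split}. That theorem for $n=0,1$ gives an isomorphism on $K$-homology.
Hence $f_0\otimes1$ carries $K_0\tmf\otimes K_0D$ into $K_0M\otimes K_0D$. Since
$K_0D$ is free, the last claim follows.
\end{proof}

Both $LM$ and $L\tmf$ are $K(1)$-local wedges of unshifted copies of $\KO$, with
one copy containing the unit. For $M$ this follows from \cite{abp} and the
$K(1)$-equivalence $M\to\MSpin$ (see \cite{laures-split}); for $\tmf$, see
\cite{hopkins-k1, laures-k1}. For such a spectrum $X$, the $\KO$-module
$L(\KO\wedge X)$ is a completed wedge of copies of $\KO$, with $\pi_0$ equal to
$K_0^\vee X$.

\begin{lemma}\label{k1}
There is a map $f_1:\tmf\to LM$ which induces the completion of $f_0$ on
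$K^\vee_0$.
\end{lemma}
\begin{proof}
The completion of $f_0$ is realized by a $\KO$-module map $L(\KO\wedge\tmf)\to
L(\KO\wedge M)$, unique up to homotopy. It commutes with $\psi^3$, because it
does so on $\pi_0$. Its restriction to $\tmf$ therefore lifts to the fiber $LM$
of $\psi^3-1$.
\end{proof}

\begin{lemma}\label{detect}
A map $\tmf\to L\cN$ is determined up to homotopy by its effect on $K_0^\vee$.
The odd homotopy groups of $L\cN$ are torsion.
\end{lemma}
\begin{proof}
Since $L\cN$ is an $L\tmf$-module and there is a unital map $\KO\to L\tmf$, the
unit map from $L\cN$ to $Z=L(\KO\wedge\cN)$ has a retraction. Consider the exact
sequence
$$\pi_{i-1}Z\xrightarrow{\eta}\pi_iZ\xrightarrow{c}K^\vee_i\cN.$$
The element $-1\in G$ acts on $\pi_{2m}(T\wedge S^{V_\phi})$ by $(-1)^m$, so
$\pi_*\cN\otimes\QQ$ lies in degrees divisible by $4$. Thus $\psi^{-1}$ acts by
$(-1)^m$ on the torsion-free group $K^\vee_{2m}\cN$. The image of $c$ is fixed
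by $\psi^{-1}$, so $c=0$ unless $4$ divides $i$.

It follows that the odd homotopy of $Z$ consists of multiples of $\eta$, and
that the kernel of $c$ on $\pi_0Z$ is $\eta^3\pi_{-3}Z=0$. Since
$L(\KO\wedge\tmf)$ is a completed wedge of copies of $\KO$, the group $[\tmf,Z]$
is a product of copies of $\pi_0Z$. It therefore injects into
$\Hom(K_0^\vee\tmf,K_0^\vee\cN)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Write $\widehat X=L_{K(1)\vee K(2)}X$. Theorem \ref{abp2} and the arithmetic
square give
$$\widehat M\simeq LM\times_{L\cN}\widehat\cN,\qquad
L_2M\simeq\widehat M\times_{(\widehat M)_\QQ}M_\QQ.$$
By Lemmas \ref{rational} and \ref{k1}, the maps $\nu f_1$ and $\iota$ agree on
$K_0^\vee$. They are homotopic in $L\cN$ by Lemma \ref{detect}, and so define
$\widehat f:\tmf\to\widehat M$.

To lift $\widehat f$ to $L_2M$, we compare it with $f_0$ on
$\pi_{4m}\otimes\QQ$. Since $\pi_{4m+1}L\cN$ is torsion, we may do so in
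$\widehat\cN$ and in $LM$ separately. They agree in $\widehat\cN$ by Lemma
\ref{rational}. They agree in $LM$ by Lemma \ref{k1}, because $\pi_{4m}LM$
injects into $K^\vee_{4m}M$. We obtain $f:L_2\tmf\to L_2M$.

By construction, $L_2\sigma\circ f$ is a $K(n)$-equivalence for $n=0,1,2$. It is
therefore an equivalence, and $f\circ(L_2\sigma\circ f)^{-1}$ is a section.
\end{proof}

\section{Proof of Theorem \ref{surj}}\label{finite}

Let $F$ be the fiber of $\sigma$, and let $\cok(X)\subset F_{*-1}X$ be the
cokernel of $M_*X\to\tmf_*X$. By \cite[Theorem 1.1]{dev}, $\cok(\Sph)=0$, so
$\cok(X)$ is a $\pi_*\tmf$-module. The ring $\pi_*\tmf$ is finite over
$\Z[c_4,\Delta^{24}]$, by the calculation in \cite{bauer}. So for finite $X$,
the module $\cok(X)$ is finitely generated over this subring.

A finite spectrum is a wedge of spheres at almost all primes. It therefore
suffices to prove that $\cok(X)$ is finite after localizing at each prime $p$.
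This holds if $p$, $c_4$ and $\Delta^{24}$ act nilpotently on it. The second
sentence of Theorem \ref{surj} follows by writing a spectrum as a filtered
colimit of finite ones.

We use the following results of Hovey and Ravenel \cite{hr}. At $p=2$, there is
a nontrivial finite complex $Y$ with even cells such that $\MUs\wedge Y$ is a
wedge of even suspensions of $\BP$. At odd $p$ the same holds for $M\wedge Y$,
where $Y=\Sph$ if $p\geq5$, and $Y=S^0\cup e^4\cup e^8$ is the $8$-skeleton of
$\BP$ if $p=3$. The finite localization $L_2^f$ agrees with $L_2$ on $\BP$
\cite{ravenel}, and both are smashing. By the thick subcategory theorem
\cite{hs}, they agree on all $M$-modules, and in particular on $F$.

\subsection{After localizing at $2$}

By Theorem \ref{split}, an element $\xi\in\cok(X)$ dies in $L_2F\wedge
X=L_2^fF\wedge X$. So $\xi$ comes from $F_*(X\wedge Z)$, for some finite $Z$ of
type at least $3$ and some map $Z\to\Sph$.

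By \cite[Theorem 1.2 and Section 3]{dev}, there is a map $B\to M$ such that
$B\to\tmf$ is onto on homotopy and injective on mod $2$ homology. Hence each of
$2$, $c_4$ and $\Delta^{24}$ has a lift $a\in\pi_*M$ with zero mod $2$ Hurewicz
image.

For $3\leq m<\infty$, the operation $Q_m$ is nonzero on the Thom class of $M$,
since $w_{2^{m+1}-1}$ is indecomposable in $\H^*\BString$. So the unit of
$\H_*M$ is a $Q_m$-boundary, the Margolis homology vanishes, and $K(m)_*M=0$.
The nilpotence theorem \cite{hs} now shows that $a$ is nilpotent in
$\pi_*(M\wedge\mathrm{End}(Z))$. A power of $a$ therefore kills $\xi$.

\subsection{After localizing at an odd prime}

\begin{lemma}\label{with-Y}
For finite $X$, the group $\cok(X\wedge Y)$ is finite.
\end{lemma}
\begin{proof}
Let $X(4)$ be Ravenel's Thom spectrum. At $p=3$ we have $\pi_3X(4)=\pi_7X(4)=0$.
So at every odd prime $M\wedge X(4)$ is a retract of $M\wedge Y\wedge X(4)$. It
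thus has even homotopy, and is complex orientable.

The ring $\pi_*(\tmf\wedge X(4))$ is the Weierstrass ring
$\Z_{(p)}[a_1,a_2,a_3,a_4,a_6]$ (see \cite{bauer, mathew}). Its generators lift
to $M\wedge X(4)$, since $\sigma$ is $15$-connected \cite{hill}. It becomes
Landweber exact after inverting any one of $p$, $c_4$ and $\Delta$. Hence every
element of $\cok(X\wedge Y\wedge X(4))$ is killed by powers of $p$, $c_4$ and
$\Delta^{24}$.

Finally, $M\wedge\mathrm{End}(Y)$ has even homotopy, so it receives a unital map
from $X(4)$. This makes $M\wedge Y$ an $M$-module retract of $M\wedge Y\wedge
X(4)$, and $\cok(X\wedge Y)$ a retract of $\cok(X\wedge Y\wedge X(4))$.
\end{proof}

This settles $p\geq5$. For the rest of the section, $p=3$.

\begin{lemma}\label{type2}
If $X$ is finite of type at least $2$, then $\cok(X)$ is finite.
\end{lemma}
\begin{proof}
We first show that $M\wedge X\to\tmf\wedge X$ is onto on homotopy after
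$K(2)$-localization, and work $K(2)$-locally. Let $E$ be Morava $E$-theory with
extended stabilizer group $\mathbb{G}$. Then $\tmf=E^{hH}$ for a finite subgroup
$H$. By \cite{dh}, a class $\xi\in\pi_*(\tmf\wedge X)$ comes from some
$\xi'\in\pi_*(E^{hU}\wedge X)$ with $U\supset H$ open.

The algebra $E^{hU}$ is dualizable and separable \cite{rognes}. So it has a
trace $\mathrm{tr}:E^{hU}\to\Sph$, and the multiplication
$E^{hU}\wedge\tmf\to\tmf$ is projection onto the factor cut out by an idempotent
$\epsilon$. It follows that $\mathrm{tr}(\epsilon\xi')=\xi$.

Choose a homotopy commutative and associative generalized Moore spectrum $P$ of
type $2$ such that $X\to X\wedge P$ has a retraction \cite{burklund}. We saw
that $M\wedge X(4)\to\tmf\wedge X(4)$ is a map of complex orientable rings which
is onto on homotopy. Hence
$$E_0(E^{hU}\wedge M\wedge P)\to E_0(E^{hU}\wedge\tmf\wedge P)$$
is a surjection of discrete $\mathbb{G}$-rings, both killed by a power of $3$.
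The product over the orbit of a lift of $\epsilon$ is an invariant lift of
$\epsilon$.

The descent spectral sequences have horizontal vanishing lines at a finite page
\cite[Chapter 8]{orange}. So some $3^k$th power of this invariant survives to a
class $e\in\pi_0(E^{hU}\wedge M\wedge P)$, whose image is $\epsilon$ plus a
nilpotent. After taking a further $3$-power, the image is $\epsilon$. Then
$\mathrm{tr}(e\xi')$, followed by the retraction, lifts $\xi$.

Thus $\cok(X)$ dies in $L_{K(2)}(F\wedge X)=F\wedge L_2^fX$, so it is killed by
some $v_2$-self map $w$ of $X$. It is then a subquotient of $\tmf_*(X/w)$. This
group is finite, since $\tmf$ is an fp-spectrum of type $2$ \cite{mr-fp}.
\end{proof}

Now let $X$ be any finite spectrum. The groups $\pi_7M$, $\pi_{11}M$ and
$\pi_{15}M$ vanish at $3$, and $\pi_3M=\Z/3$ \cite{giambalvo}. So the classes
$3$ and $c_4$ on the top cell of $Y$ lift to $\pi_*(M\wedge Y)$. In other words,
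multiplication by either class on $M$ factors $M$-linearly through a shift of
$M\wedge Y$. By Lemma \ref{with-Y}, powers of $3$ and $c_4$ kill $\cok(X)$.

The $3$-power torsion and the $v_1$-power torsion of $\BP_*X$ have bounded
exponent, by the Landweber filtration theorem. By the factorization just given,
the $3$-power torsion of $M_*X$ has bounded exponent. Since $F_{*-1}X$ is an
extension of a subgroup of $M_{*-1}X$ by $\cok(X)$, the same holds for $F_*X$.
Hence $\cok(X)$ injects into $\cok(X')$, where $X'=X/3^a$ and $a$ is large.

In $\BP_8M=\BP_8\tmf$ we have $c_4\equiv v_1^2$ modulo $3$. By nilpotence
\cite{hs}, we can choose a $v_1$-self map $w$ of $X'$ which induces a power of
$c_4$ on $M\wedge X'$ and a power of $v_1$ on $\BP_*X'$. The same argument shows
that the $w$-power torsion of $F_*X'$ has bounded exponent, and it contains
$\cok(X')$. So $\cok(X')$ injects into $\cok(X'/w^b)$ for large $b$. The last
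group is finite by Lemma \ref{type2}. This proves Theorem \ref{surj}.

\section{Complements}\label{apps}

Theorem \ref{surj} has the following consequence for coefficient groups.

\begin{corollary}
For all but finitely many $n$, the surjection $\pi_n\MString\to\pi_n\tmf$ is
split.
\end{corollary}
\begin{proof}
The torsion of $\pi_*\tmf$ has bounded exponent $N$. Apply Theorem \ref{surj} to
the Moore spectra $\Sph/m$ with $m$ dividing $N$. For large $n$, every element
of order $m$ in $\pi_n\tmf$ then lifts to an element of order $m$.
\end{proof}

The final result shows that the prime $2$ in Theorem \ref{split} is essential.

\begin{prop}\label{odd-fails}
At an odd prime $p$, the map $L_1\sigma$ has no section, so neither does
$L_2\sigma$. Moreover, $\cok(X)_{(p)}\neq0$ for some finite $X$.
\end{prop}
\begin{proof}
Let $I_3=(p,v_1,v_2)$. The formal group over $\BP_*\tmf$ is that of a
Weierstrass cubic \cite{mathew}. Over a field, such a formal group is additive
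as soon as its height exceeds $2$. Hence $v_3^N\in I_3\BP_*\tmf$ for some $N$.
No such relation holds in $\BP_*M$, which is free over $\BP_*$ on a basis
containing $1$.

The image of $\pi_*L_1\BP$ in $\BP_*\otimes\QQ$ is $\BP_*$ \cite{ravenel}. So a
section of $L_1\sigma$ would give a $\BP_*$-linear map $\BP_*\tmf\to\BP_*M$
preserving $1$, which is impossible.

The relation already holds in some finite skeleton of $\tmf$. The inclusion of
that skeleton therefore does not lift to $M$, and we may take $X$ to be its
dual.
\end{proof}

\end{document}
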